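\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the Admissibility of Invariant Tests for Hypotheses on a Covariance Matrix: Stein's Phenomenon and the Zero-Power Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimality theory for tests on the disturbance covariance matrix of a Gaussian regression has been developed mainly within the class of invariant tests. Even optimal invariant tests can have power tending to zero as the correlation becomes strong, and the known remedies for this zero-power trap give up power elsewhere. We show that the restriction to invariant tests is subject to Stein's phenomenon. Let $d$ be the number of directions in which ordinary and generalized least squares differ. In an arbitrary covariance model, a nondegenerate point-optimal or locally best invariant test is admissible if $d\le2$. If $d\ge3$, an exactly similar test is strictly more powerful at the alternatives for which the invariant test was designed, whatever the nuisance parameters. For autoregressive and spatial autoregressive errors, under explicit rank conditions, the improvement holds on the entire alternative and removes the trap. For almost every design with three or more regressors, no test based on a ratio of a quadratic form in the residuals to their sum of squares is then admissible. With many regressors the gain in local power can be of first order. All results are exact in finite samples.
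\end{abstract}

\section{Introduction}

Tests for correlation of regression disturbances are usually compared after the data have been reduced by invariance to the direction of the least squares residual. In this reduced problem the Cliff-Ord test is locally best and the Durbin-Watson test is approximately so (Durbin and Watson (1971), King and Hillier (1985)). The point-optimal invariant tests of King (1985) trace out the power envelope against which other procedures are measured.

These tests can nevertheless behave badly. Kr\"amer (1985, 2005) found that their power may tend to zero as the correlation grows, and Martellosio (2010, 2012) studied this \emph{zero-power trap} in spatial models. Preinerstorfer and P\"otscher (2017) gave a general theory of it. They also exhibited tests with limiting power one, while pointing out that this says nothing about power at other alternatives. The closest earlier work is Preinerstorfer (2023), who modifies a given test so that its limiting power becomes one and its power function is otherwise \emph{approximately} preserved. Among invariant tests some loss is unavoidable, because an optimal invariant test is the unique solution of a Neyman-Pearson problem. Whether the trap can be removed at no cost thus depends on a more basic question: are the optimal invariant tests admissible in the class of all tests?

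In the present paper we show that the answer is governed by an integer $d$, the rank of the difference between the ordinary and the generalized least squares estimator. Typically $d$ is the number of regressors.
\begin{enumerate}
\item In any covariance model, a nondegenerate optimal invariant test is admissible if $d\le2$. If $d\ge3$, the invariant power envelope can be exceeded at all values of the nuisance parameters simultaneously (Theorem \ref{local}).
\item In a class of models containing the two leading examples, $d\ge3$ yields a test of the same size that is strictly more powerful at \emph{every} point of the alternative. In the designs for which the trap can arise, its limiting power is one (Theorem \ref{global}). For autoregressive errors with $k$ regressors and $n\ge2k+9$ observations, this decides admissibility of the optimal invariant tests for every design and every level.
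\item The gain in local power has a lower bound whose constant depends only on the level. If $k$ is proportional to $n$, the gain can be a fixed fraction of the local power of the best invariant test (Theorem \ref{gain}).
\end{enumerate}

The threshold is the one found by Stein (1956) for estimating a normal mean. For tests, Lehmann and Stein (1953) proved admissibility of best invariant tests with one location parameter, and Brown and Fox (1974a,b) treated two. Portnoy and Stein (1971) showed by example that admissibility can fail from dimension three on. In contrast, many classical invariant tests in multivariate normal problems are admissible however many nuisance means are present (Kiefer and Schwartz (1965)). I am not aware of earlier results on a Stein effect for the tests considered here.

Several devices in the proofs are borrowed. Shrinkage along $\varepsilon x/(A+\|x\|^2)$, with $\varepsilon$ small and $A$ large, is due to Stein (1956); see also Brown (1966). The admissibility proof uses the method of Blyth (1951), together with normal priors that absorb differences between covariance matrices as in Kiefer and Schwartz (1965). For point-optimal tests it is close in spirit to the results of Brown and Fox. Adding a small cap to the rejection region is the idea of Preinerstorfer (2023), who adapted it from Fan, Liao and Yao (2015). Here the Stein effect pays for the cap.

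Section \ref{general} contains the general theory, and Section \ref{ext} discusses its scope. Sections \ref{spatial} and \ref{ts} treat spatial and time-series regressions. All proofs are in Appendices \ref{appA} and \ref{appB}.

\section{Admissibility of invariant tests: general theory}\label{general}

\subsection{Framework}

We use the Gaussian version of the model in Preinerstorfer and P\"otscher (2017),
\[
y\sim N(X\beta,\sigma^2\Sigma(\rho)),\qquad \beta\in\R^k,\quad 0<\sigma<\infty,\quad \rho\in[0,a),
\]
where $a<\infty$, the $n\times k$ matrix $X$ has rank $k$, and $m=n-k\ge2$. The known function $\Sigma$ is continuous, takes positive definite values, satisfies $\Sigma(0)=I_n$, and has a right derivative $\dot\Sigma$ at $0$. We test $\rho=0$ against $\rho>0$ and write $E_{\beta,\sigma,\rho}$ for expectation. Only $\spn(X)$ matters, so in all formulas we take $X'X=I_k$. The rows of $C_X$ form an orthonormal basis of $\spn(X)^\perp$. Put
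\[
b=X'y,\qquad r=C_Xy,\qquad R=\|r\|,\qquad v=r/R .
\]
Under the null hypothesis $v$ is uniform on the unit sphere of $\R^m$ and independent of $(b,R)$. A test is \emph{invariant} if it is unchanged by the maps $y\mapsto cy+X\theta$ with $c\neq0$. It is \emph{similar} if its null rejection probability does not depend on $(\beta,\sigma)$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and a superscript $+$ denotes the Moore-Penrose inverse.

Let $\Omega(\rho)=C_X\Sigma(\rho)C_X'$ and define
\[
D(\rho)=\rho^{-1}\bigl(I_m-\Omega^{-1}(\rho)\bigr),\qquad J(\rho)=\rho^{-1}X'\Sigma(\rho)C_X'\Omega^{-1}(\rho),
\]
extended by continuity to $D(0)=C_X\dot\Sigma C_X'$ and $J(0)=X'\dot\Sigma C_X'$. With $M(\rho)=\rho^{-1}(I_n-\Sigma^{-1}(\rho))$ and $H(\rho)=X'\Sigma^{-1}(\rho)X$, partitioned inversion gives
\begin{equation}\label{schur}
J=H^{-1}X'MC_X',\qquad D=C_XMC_X'+\rho\,C_XMXH^{-1}X'MC_X'.
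\end{equation}
The generalized least squares estimator is
\begin{equation}\label{gls}
\hat\beta_\rho=b-\rho J(\rho)r .
\end{equation}
Under $(\beta,\sigma,\rho)$ it is $N(\beta,\sigma^2H^{-1}(\rho))$ and independent of $r$. The integer mentioned in the introduction is
\[
d(\rho)=\rank J(\rho).
\]
It equals $\rank(X:\Sigma(\rho)X)-k$ for $\rho>0$, and $\rank(X:\dot\Sigma X)-k$ for $\rho=0$.

For a symmetric $m\times m$ matrix $B$ let
\[
\varphi_{B,\kappa}=\mathbf 1\{v'Bv>\kappa\}.
\]
We always take $\kappa$ strictly between the extreme eigenvalues of $B$, which means that the size $\alpha$ lies in $(0,1)$. We call $\varphi_{B,\kappa}$ \emph{optimal at} $\bar\rho$ if $B=D(\bar\rho)$. This is the point-optimal invariant test if $\bar\rho>0$, and the locally best invariant test if $\bar\rho=0$.

A test of size $\alpha$ is \emph{admissible} if no test of size at most $\alpha$ has at least the same power everywhere on the alternative and more power somewhere. We call $\varphi^*$ an \emph{improvement} of $\varphi_{B,\kappa}$ on a set $\mathcal R\subseteq(0,a)$ if $\varphi^*$ is nonrandomized, is unchanged by $y\mapsto cy$ for $c\ne0$, and satisfies
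\[
E_{\beta,\sigma,0}\,\varphi^*=\alpha,\qquad E_{\beta,\sigma,\rho}\,\varphi^*>E_{\beta,\sigma,\rho}\,\varphi_{B,\kappa}\qquad\text{for all }\beta,\ \sigma\text{ and all }\rho\in\mathcal R .
\]

\subsection{Main results}

\subsubsection{Stein's phenomenon for optimal invariant tests}

\begin{theorem}\label{local}
Let $\varphi=\varphi_{B,\kappa}$ have size $\alpha$ and be optimal at $\bar\rho\in[0,a)$. Suppose $\rank(B-\kappa I_m)\ge3$.
\begin{enumerate}
\item Let $d(\bar\rho)\le2$. Suppose $\tilde\varphi$ has size at most $\alpha$ and $E_{\beta,\sigma,\rho}\tilde\varphi\ge E_{\beta,\sigma,\rho}\varphi$ for all $\beta$ and $\sigma$, where $\rho=\bar\rho$ if $\bar\rho>0$, and $\rho$ runs through a positive sequence tending to $0$ if $\bar\rho=0$. Then $\tilde\varphi=\varphi$ almost everywhere. In particular, $\varphi$ is admissible.
\item Let $d(\bar\rho)\ge3$. Then $\varphi$ has an improvement on the set of all positive $\rho$ in some neighborhood of $\bar\rho$.
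\end{enumerate}
\end{theorem}

The rank condition fails only if $\kappa$ is an eigenvalue of $B$ of multiplicity $m-2$, or if $m=2$.

The idea behind Part 2 is as follows. By (\ref{gls}), $b$ and $r$ are correlated under the alternative, and invariant tests discard this information. We displace the boundary of the rejection region by an amount linear in a vector field evaluated at $b/R$. The gain in power is proportional to the divergence of the field, and the loss is quadratic in the field. From dimension three on, the gain can exceed the loss everywhere.

\subsubsection{Improvement on the whole alternative and the zero-power trap}

The first assumption below is, apart from the convergence of $D$, the setting of Martellosio (2010).

\begin{assumption}\label{A1}
As $\rho\to a$, the matrix $\Sigma^{-1}(\rho)$ converges to a matrix whose kernel is spanned by a unit vector $e$, and $D(\rho)$ converges to a limit $D(a)$.
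\end{assumption}

If $e\notin\spn(X)$, the limit of $H$ is nonsingular, and (\ref{schur}) shows that $D$ and $J$ converge automatically.

\begin{assumption}\label{A2}
There are a subspace $N$ of $\R^m$ and an integer $\ell$ with the following properties. The restrictions to $N$ of $I_m$ and of all $D(\rho)$, $\rho\in[0,a]$, span a space of linear maps of dimension at most $\ell$. For all $\rho\in[0,a]$ and $c\in\R$, the restriction of $D(\rho)-cI_m$ to $N$ has rank greater than $\ell(\ell+3)/2$.
\end{assumption}

This assumption is designed for models whose precision matrices lie in a linear space of small dimension. It is verified in Sections \ref{spatial} and \ref{ts}. Define
\[
Z_B=\{\rho\in[0,a]: D(\rho)\text{ is a linear combination of }I_m\text{ and }B\}.
\]
In both applications $Z_B$ has at most one element whenever $d(\rho)\ge3$ for some $\rho$.

\begin{theorem}\label{global}
Suppose Assumptions \ref{A1} and \ref{A2} hold, and that either
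\begin{enumerate}
\item[(i)] $Z_B$ is empty, or
\item[(ii)] $Z_B=\{\bar\rho\}$, and there is a $k\times k$ matrix $P$ such that $PJ$ extends continuously to $[0,a]$ and has rank at least $3$ at $\bar\rho$.
\end{enumerate}
Then $\varphi_{B,\kappa}$ has an improvement $\varphi^*$ on all of $(0,a)$. If $e\notin\spn(X)$, it can be chosen such that
\[
\lim_{\rho\to a}E_{\beta,\sigma,\rho}\,\varphi^*=1\qquad\text{for all }\beta\text{ and }\sigma .
\]
In case (i), $\varphi^*$ can in addition be chosen invariant.
\end{theorem}

If $e\notin\spn(X)$ one may take $P=I_k$, and the rank condition in (ii) becomes $d(\bar\rho)\ge3$. For a test caught in the trap, the gain in power is then positive everywhere and tends to one as $\rho\to a$. If instead $d(\bar\rho)\le2$, Theorem \ref{local} shows that every way of removing the trap from an optimal test, invariant or not, loses power somewhere.

\subsubsection{On the size of the gain}

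The \emph{slope} of a test at $(\beta,\sigma)$ is the right derivative of its rejection probability at $\rho=0$. Let $s_1\ge s_2\ge\dots$ be the singular values of $J(0)$.

\begin{theorem}\label{gain}
For every $\alpha\in(0,1)$ there is a $c_\alpha>0$, depending on nothing else, such that the following holds. Suppose $D(0)$ is not a multiple of $I_m$, and let $S$ be the slope of the locally best invariant test of size $\alpha$. For every $j$ with $3\le j\le d(0)$ there is a nonrandomized similar test of size $\alpha$ whose slope at every $(\beta,\sigma)$ is at least
\[
S+c_\alpha\frac{\Lambda^2}{S+\Lambda},\qquad\text{where }\ \Lambda=\frac{j\,s_j}{\sqrt{j+\|X\beta\|^2/\sigma^2}} .
\]
\end{theorem}

The relative gain is thus bounded away from zero whenever $\Lambda/S$ is. Remark \ref{many} gives an example.

\subsection{On indistinguishability by arbitrary tests}

If $\Omega(\bar\rho)$ is a multiple of $I_m$, no invariant test distinguishes $\bar\rho$ from $0$ (Preinerstorfer and P\"otscher (2017), Section 2.3). Theorem \ref{local} does not cover this case, in which the threshold drops from three to one.

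\begin{proposition}\label{indist}
Suppose $\Omega(\bar\rho)$ is a multiple of $I_m$ for some $\bar\rho\in(0,a)$, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item If $d(\bar\rho)=0$, a test of size at most $\alpha$ whose power at $\bar\rho$ is at least $\alpha$ for all $\beta,\sigma$ has power identically $\alpha$ at $\bar\rho$.
\item If $d(\bar\rho)\ge1$, put $g=J(\bar\rho)^+b$. The size $\alpha$ test that rejects for large values of $v'g/\|g\|$ is similar, and its power at $\bar\rho$ exceeds $\alpha$ for all $\beta,\sigma$.
\end{enumerate}
\end{proposition}

\section{Some generalizations and limitations}\label{ext}

\begin{remark}
The improved tests single out the point $\beta=0$. Applying them to $y-X\beta_0$ moves this point to any given $\beta_0$. They have conditional size $\alpha$ given $(b,R)$, so they remain exact under every spherically symmetric null distribution without an atom at its center. Since the power inequalities hold for each $\sigma$, they persist for scale mixtures of Gaussian errors.
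\end{remark}

\begin{remark}
The tuning constants in the proof of Theorem \ref{global} come from a compactness argument and are not optimized. Theorem \ref{gain} uses a different test and concerns only the slope. We do not decide the admissibility of invariant tests outside the class $\varphi_{B,\kappa}$, such as likelihood ratio tests.
\end{remark}

\section{An application to spatial regression models}\label{spatial}

Let the weights matrix $W$ have zero diagonal and an algebraically simple eigenvalue $\lambda_{\max}>0$ equal to its spectral radius, with unit eigenvector $e$. The spatial error model has $a=\lambda_{\max}^{-1}$ and
\[
\Sigma^{-1}(\rho)=(I_n-\rho W')(I_n-\rho W).
\]
The test that is optimal at $0$ is the Cliff-Ord test, and $d(0)=\rank(X:(W+W')X)-k$. We assume
\begin{equation}\label{W}
\rank\bigl(c_0I_n+c_1(W+W')+c_2W'W\bigr)\ge3k+10\quad\text{for all }(c_0,c_1,c_2)\ne0 .
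\end{equation}

\begin{corollary}\label{corS}
Suppose (\ref{W}) holds, and let $\varphi$ be optimal at $\bar\rho\in[0,a)$.
\begin{enumerate}
\item If $e\notin\spn(X)$ or $W'e=\lambda_{\max}e$, then $\varphi$ is admissible if and only if $d(\bar\rho)\le2$. For $d(\bar\rho)\ge3$ it has an improvement on $(0,a)$, with limiting power one if $e\notin\spn(X)$.
\item In all other cases $\varphi$ is admissible if $d(\bar\rho)\le2$, and has an improvement on $(0,a)$ if $d(\bar\rho)\ge4$.
\item For Lebesgue almost every design matrix, $d(\rho)=k$ for all $\rho$. If $k\ge3$, then for almost every design matrix \emph{every} test $\varphi_{B,\kappa}$ has an improvement on $(0,a)$ with limiting power one.
\end{enumerate}
\end{corollary}

We leave the case $d(\bar\rho)=3$ in Part 2 open.

\begin{remark}
For symmetric $W$, condition (\ref{W}) holds if no two eigenvalues have total multiplicity above $n-3k-10$. It also holds if $W$ is nonnegative, its positive entries are exactly the edges of a connected undirected graph of maximal degree $g$, and $n\ge(3k+10)(g+1)^4$.

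For the second claim, choose $3k+10$ vertices at mutual distance at least $5$. Let $i$ be the largest index with $c_i\neq0$, and pair each chosen vertex with a vertex at distance exactly $i$. The submatrix with these rows and columns is diagonal and nonsingular.
\end{remark}

\section{An application to time-series regression models}\label{ts}

Let $\Sigma(\rho)$ have entries $\rho^{|i-j|}/(1-\rho^2)$, with $a=1$. Then
\[
\Sigma^{-1}(\rho)=(1+\rho^2)I_n-\rho\Theta-\rho^2\Gamma,
\]
where $\Theta$ has ones on the two first off-diagonals and zeros elsewhere, and $\Gamma=\operatorname{diag}(1,0,\dots,0,1)$. Here $e=n^{-1/2}(1,\dots,1)'$ and $d(\rho)=\rank(X:(\Theta+\rho\Gamma)X)-k$. The exact one-sided Durbin-Watson test is $\varphi_{B,\kappa}$ with $B=C_X(\Theta+\Gamma)C_X'$.

\begin{corollary}\label{corT}
Let $n\ge2k+9$.
\begin{enumerate}
\item For every design matrix, a test that is optimal at $\bar\rho\in[0,1)$ is admissible if and only if $d(\bar\rho)\le2$. For $d(\bar\rho)\ge3$ it has an improvement on $(0,1)$, with limiting power one if $e\notin\spn(X)$.
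\item Suppose $\spn(\Theta X)\not\subseteq\spn(X:\Gamma)$ and $C_X\Gamma\ne0$, as is the case for almost every design matrix if $k\ge1$. Then the Durbin-Watson test has an invariant improvement on $(0,1)$, with limiting power one if $e\notin\spn(X)$.
\item Part 3 of Corollary \ref{corS} holds in this model as well.
\end{enumerate}
\end{corollary}

For polynomial trends and complete sets of seasonal dummies we have $\spn(\Theta X)\subseteq\spn(X:\Gamma)$. Hence $d(\rho)\le2$, and the optimal invariant tests are admissible however many such regressors there are. Part 2 is not a Stein effect. It reflects the fact that the Durbin-Watson test is only approximately optimal.

\begin{remark}\label{many}
In this model $s_1\le2$ and $S\le\frac12(2\tr\Theta^2)^{1/2}\le\sqrt n$. If $\|J(0)\|_F^2\ge\delta n$ for a fixed $\delta>0$, at least $\delta n/8$ singular values are at least $(\delta/2)^{1/2}$. For large $n$, Theorem \ref{gain} then multiplies the slope by a factor bounded away from one, uniformly over $\|X\beta\|^2/\sigma^2\le Kn$ for any fixed $K$. This order of $\|J(0)\|_F^2$ is natural when $k$ and $m$ are proportional to $n$: its mean over uniformly distributed $\spn(X)$ is $2km/(n+2)$.
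\end{remark}

\appendix
\section{Proofs for Section \ref{general}}\label{appA}

Under the null hypothesis $(b,R)$ is complete and sufficient, so a similar test $\varphi$ of size $\alpha$ has conditional size $\alpha$ given $(b,R)$. The score for $\rho$ at $(\beta,1,0)$ is $\frac12\{(y-X\beta)'\dot\Sigma(y-X\beta)-\tr\dot\Sigma\}$. Dropping its terms that depend only on $b$, we find that the slope of $\varphi$ at $(\beta,1)$ is
\begin{equation}\label{slope}
E_{\beta,1,0}\Bigl[(\varphi-\alpha)\Bigl(\tfrac12r'D(0)r+(b-\beta)'J(0)r\Bigr)\Bigr].
\end{equation}
Any multiple of $I_m$ may be subtracted from $D(0)$ in this formula.

\medskip\noindent\textbf{Proof of Theorem \ref{local}, Part 1:}
Put $\delta=\tilde\varphi-\varphi$, $J=J(\bar\rho)$ and $d=d(\bar\rho)$. Write $b=b_1+b_2$, with $b_1$ the projection of $b$ on $\spn(J)$. Fix a large $L_0$. For $L_0\le L\le\infty$ let $\mu_L$ be the measure with Lebesgue density
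\[
\exp\Bigl(-\frac{\|b_1\|^2}{2L^2}-\frac{\|b_2\|^2}{2L_0^2}-\frac{\|r\|^2}2\Bigr).
\]
We first show that, for finite $L$,
\begin{equation}\label{blyth}
\int\delta\,\Psi(Q+u_L)\,d\mu_L\ge0 .
\end{equation}
Here $Q$ is a fixed positive multiple of $r'(B-\kappa I_m)r$, the function $\Psi(t)$ is $e^t-1$ or $t$, and
\[
|u_L|\le U/L,\qquad U=C_0R(\|z\|+R),\qquad z=b_1/L,
\]
for a constant $C_0>0$. Let $V_L$ be the covariance matrix of $b$ under the normalized measure $\mu_L$.

If $\bar\rho>0$, set $\sigma_1^2=1-\bar\rho\kappa$. This number exceeds the smallest eigenvalue of $\Omega^{-1}(\bar\rho)$ and so is positive. Put
\[
Q=\tfrac12\bigl(\|r\|^2-\sigma_1^{-2}r'\Omega^{-1}(\bar\rho)r\bigr)=\frac{\bar\rho}{2\sigma_1^2}\,r'(B-\kappa I_m)r .
\]
Averaging $E_{\beta,1,0}\delta\le0$ over $\beta\sim N(0,V_L-I_k)$ gives $\int\delta\,d\mu_L\le0$. Averaging $E_{\beta,\sigma_1,\bar\rho}\delta\ge0$ over $\beta\sim N(0,V_L-\sigma_1^2H^{-1}(\bar\rho))$ and using (\ref{gls}) gives $\int\delta e^{Q+u_L}d\mu_L\ge0$, where
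\[
u_L=L^{-2}\bigl(\bar\rho\,b_1'Jr-\tfrac12\bar\rho^2\|Jr\|^2\bigr).
\]
Subtraction yields (\ref{blyth}) with $\Psi(t)=e^t-1$.

If $\bar\rho=0$, then $\tilde\varphi$ is similar of size $\alpha$ by continuity, and its slope is at least that of $\varphi$. Averaging (\ref{slope}) over $\beta\sim N(0,V_L-I_k)$ gives (\ref{blyth}) with $\Psi(t)=t$, $Q=\frac12r'(B-\kappa I_m)r$ and $u_L=L^{-2}b_1'Jr$.

Now $\delta Q\le0$. On $\{|Q|>2U/L\}$ we therefore have $\delta\Psi(Q+u_L)\le-\frac13|\delta|\min(|Q|,1)$. On the complement, $|\Psi(Q+u_L)|\le3(U/L)e^{3U/L}$. Hence
\begin{equation}\label{loss}
\int|\delta|\min(|Q|,1)\,d\mu_L\le11\int_{\{|Q|\le2U/L\}}|\delta|\,\frac UL\,e^{3U/L}d\mu_L .
\end{equation}

Since $Q$ has rank at least $3$, its characteristic function under a standard normal $r$ is integrable, and so $Q(r)$ has a bounded density. From $\Pr(|Q(v)|\le t)\Pr(R\le1)\le\Pr(|Q(r)|\le t)$ we get $\Pr(|Q(v)|\le t)\le Ct$. The measure $\mu_L$ has mass proportional to $L^d$. After normalization $z$ and $r$ are independent and standard normal. Thus, for $t>0$ and any event $F$ determined by $(z,R)$,
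\begin{equation}\label{strip}
\int_{F\cap\{|Q|\le tU/L\}}\frac UL\,e^{3U/L}d\mu_L\le CtL^{d-2}E\bigl[\mathbf 1_F(\|z\|+R)^2e^{3U/L_0}\bigr].
\end{equation}
The expectation does not depend on $L$ and is finite if $L_0$ is large. As $d\le2$, (\ref{loss}) and monotone convergence give $\int|\delta|\min(|Q|,1)d\mu_\infty<\infty$.

Fix $\epsilon>0$ and split the right side of (\ref{loss}). By (\ref{strip}), the parts where $|Q|\le\epsilon U/L$ or $\|z\|+R>1/\epsilon$ tend to $0$ with $\epsilon$, uniformly in $L$. For large $L$ the remaining part is at most
\[
\frac{22}\epsilon\int|\delta|\min(|Q|,1)\,\mathbf 1\{|Q|\le2C_0/(\epsilon^2L)\}\,d\mu_\infty,
\]
which tends to $0$ as $L\to\infty$ by dominated convergence. So the left side of (\ref{loss}) tends to $0$. It is nondecreasing in $L$, hence it vanishes, and $\delta=0$ almost everywhere. $\blacksquare$

\medskip
We turn to the construction of improvements. Fix $B$, $\kappa$ and a $k\times k$ matrix $P$, and suppose $m\ge3$. Let $\mathcal R\subseteq[0,a]$ be a compact interval on which $D$ and $PJ$ are continuous. Assumption \ref{A1} is in force if $a\in\mathcal R$. For unit vectors $v$ put $q_\rho(v)=1-\rho\,v'D(\rho)v$, which equals $v'\Omega^{-1}(\rho)v$ for $\rho<a$.

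Under Assumption \ref{A1} the second largest eigenvalue of $\Sigma(\rho)$ is bounded, and by interlacing so is that of $\Omega(\rho)$. Hence $q_a$ has at most two zeros on the sphere. If $e\notin\spn(X)$, these are $\pm\hat e=\pm C_Xe/\|C_Xe\|$, because $(C_Xe)'\Omega^{-1}C_Xe\le e'\Sigma^{-1}e\to0$. Consequently
\[
\partial=\{p:\ \|p\|=1,\ p'Bp=\kappa,\ Bp\ne\kappa p,\ q_\rho(p)>0\text{ for all }\rho\in\mathcal R\}
\]
is a nonempty smooth hypersurface of the sphere, and $\partial=-\partial$. We write $dv$ and $dp$ for surface measure on the sphere and on $\partial$.

Let $\psi:\partial\to\R^k$ be odd and $\chi:\partial\to\R$ even, both continuous with compact support, and let $\int\chi\,dp=0$. For $\theta\in[0,1]$ and $\rho\in\mathcal R$ define
\begin{gather*}
\omega_\theta(R)=\frac{R^{m+1}}{(1-\theta)R^2+\theta},\qquad F_\theta(q)=\int_0^\infty\omega_\theta(R)e^{-R^2q/2}dR,\\
V(R,\rho)=\int PJ(\rho)p\,\psi(p)'e^{-R^2q_\rho(p)/2}dp,\qquad
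\mathcal S(\theta,\rho)=\int_0^\infty\omega_\theta\,\bigl(\tr V-2\|V\|\bigr)dR,\\
\mathcal T_\chi(\theta,\rho)=\int\frac{F_\theta(q_\rho(p))-F_\theta(1)}\rho\,\chi(p)\,dp .
\end{gather*}
At $\rho=0$ the quotient is read as $-F_\theta'(1)\,p'D(0)p$. Since $\omega_\theta(R)\le R^{m-1}(1+R^2)$, the quotient is jointly continuous in $(\theta,\rho,p)$, and $\mathcal S$ and $\mathcal T_\chi$ are continuous. Each $F_\theta$ has negative first and positive second derivative on $(0,\infty)$.

\begin{lemma}\label{perturb}
Suppose $\mathcal S+\mathcal T_\chi>0$ on $[0,1]\times\mathcal R$. Then $\varphi_{B,\kappa}$ has an improvement on $\mathcal R\cap(0,a)$ that depends only on $(Pb/R,v)$. If $a\in\mathcal R$ and $e\notin\spn(X)$, the improvement can be chosen equal to $1$ in a neighborhood of $e$.
\end{lemma}

\noindent\textbf{Proof:} \emph{Construction.} Fix an even continuous $\chi_1\ge0$ with compact support in $\partial$ and $\int\chi_1dp=1$. Let $O$ be a symmetric, open, relatively compact subset of $\partial$ containing the supports of $\psi,\chi,\chi_1$. Take normal geodesic coordinates over $O$, and replace the normal coordinate by the integral of the Jacobian along the normal.

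For small $t_0$ this gives a diffeomorphism $(p,t)\mapsto v(p,t)$ from $O\times(-t_0,t_0)$ onto an open subset of the sphere, which we call the tube. It satisfies
\[
v(p,0)=p,\qquad v(-p,t)=-v(p,t),\qquad dv=dp\,dt,\qquad v'Bv>\kappa\iff t>0 .
\]
Moreover, $\partial v/\partial t$ is bounded, and $q_\rho\ge c_0$ on the tube for some $c_0\in(0,1]$ and all $\rho\in\mathcal R$.

For $\varepsilon\in(0,1]$, $\nu\in[0,1]$ and $A\ge1$ put
\[
\eta(x)=\frac1{A+\|x\|^2},\qquad u(x,p)=\varepsilon\eta(x)\bigl(\psi(p)'x+\chi(p)-\nu\chi_1(p)\bigr).
\]
We take $\nu>0$ if $a\in\mathcal R$, $e\notin\spn(X)$ and $\hat e'B\hat e\le\kappa$, and $\nu=0$ otherwise. In the first case every cap around $\hat e$ meets $\{v'Bv\le\kappa\}$ in positive measure. For small $s>0$ let $\mathcal E(s)$ be the intersection of $\{v'Bv\le\kappa\}$ with the open caps of equal radius around $\pm\hat e$, the radius being the smallest that gives measure $s$. These sets increase with $s$. They miss the tube for small $s$, since $q_a(\hat e)=0$. Put $\mathcal E(0)=\emptyset$.

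With $x=Pb/R$, let $\varphi^*=\mathbf 1\{t>-u(x,p)\}$ if $v=v(p,t)$ lies in the tube. Outside the tube, let $\varphi^*$ reject if $v'Bv>\kappa$ or $v\in\mathcal E(\varepsilon\nu\eta(x))$. We take $\varepsilon$ so small that $|u|<t_0$ and the caps miss the tube.

For fixed $x$, the measure of the rejection region changes by $\int u\,dp+\varepsilon\nu\eta(x)=0$. So $\varphi^*$ is similar of size $\alpha$. It is unchanged by $y\mapsto cy$, because $u(-x,-p)=u(x,p)$. In the situation of the last assertion, $x$ is bounded and $v$ is near $\hat e$ when $y$ is near $e$, so $\varphi^*=1$ there.

\emph{A pointwise bound.} Write $J$ for $PJ(\rho)$ and $\delta(x,v)$ for $\varphi^*-\varphi_{B,\kappa}$. For $z\in\R^k$ and $R>0$ put
\[
\Delta(z,R,\rho)=\int\delta(z+\rho Jv,v)\,e^{-R^2q_\rho(v)/2}dv .
\]
Below, $\eta$ without an argument means $\eta(z)$, and $G=(1+R^2)e^{-c_0R^2/2}$. Constants $C$ and those in $O(\cdot)$ do not depend on $\varepsilon,\nu,A,z,R,\rho$.

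The function $\log\eta(\cdot)$ is $1$-Lipschitz, so $\eta(z+h)\le C\eta$ for bounded $h$. The field $x\eta(x)$ has norm at most $\eta^{1/2}(x)$, and its Jacobian is $\eta(x)(I_k-2\eta(x)xx')$. Its second derivatives and $\nabla\eta(x)$ are $O(\eta^{3/2}(x))$. Within a bounded distance of $z$ we thus have $|u|\le C\varepsilon\eta^{1/2}$ and $\|\nabla_xu\|\le C\varepsilon\eta$.

Fix $p$ and put $u_0(p)=u(z+\rho Jp,p)$. The integrand of $\Delta$ vanishes at $v(p,t)$ unless $|t|\le C\varepsilon\eta^{1/2}$. For such $t$,
\begin{gather*}
|u(z+\rho Jv(p,t),p)-u_0(p)|\le C\rho\varepsilon^2\eta^{3/2},\\
\bigl|e^{-R^2q_\rho(v(p,t))/2}-e^{-R^2q_\rho(p)/2}\bigr|\le C\rho\varepsilon\eta^{1/2}G,
\end{gather*}
the latter because $q_\rho$ has Lipschitz constant $O(\rho)$ on the sphere. By the first bound, the set of $t$ at which $\varphi^*$ rejects differs from $\{t>-u_0(p)\}$ by a set of length $O(\rho\varepsilon^2\eta^{3/2})$. The tube therefore contributes
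\[
\int u_0(p)e^{-R^2q_\rho(p)/2}dp+O(\rho\varepsilon^2\eta G)
\]
to $\Delta$. Taylor's formula gives
\[
u_0(p)=\varepsilon\eta\bigl\{\psi(p)'z+\chi(p)-\nu\chi_1(p)+\rho\,\psi(p)'(I_k-2\eta zz')Jp\bigr\}+O(\rho\varepsilon\eta^{3/2}).
\]
We integrate the terms in braces against $e^{-R^2q_\rho(p)/2}dp$. The first gives $0$, since $\psi$ is odd. The third gives $-\nu e^{-R^2/2}+O(\nu\rho G)$. The fourth gives
\[
\rho(\tr V-2\eta z'Vz)\ge\rho(\tr V-2\|V\|).
\]

Outside the tube $\delta\ge0$, and $\delta(z+\rho Jv,v)=1$ on $\mathcal E(\varepsilon\nu\eta e^{-C\rho})$. As $q_\rho\le1+C\rho$, this region contributes at least $\varepsilon\nu\eta(e^{-R^2/2}-C\rho G)$. The two terms in $e^{-R^2/2}$ cancel. Using $\eta\le1/A$ we obtain, for $\rho>0$,
\begin{equation}\label{point}
\Delta\ge\varepsilon\rho\,\eta(z)\Bigl\{\tr V-2\|V\|+\frac1\rho\int\chi e^{-R^2q_\rho/2}dp-C(\varepsilon+\nu+A^{-1/2})G\Bigr\}.
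\end{equation}

\emph{Integration.} By scale invariance we may take $\sigma=1$. Let $\rho\in\mathcal R\cap(0,a)$ and $\gamma=P\hat\beta_\rho$. By (\ref{gls}), $\gamma$ is independent of $r$, and $x=\gamma/R+\rho Jv$. The gain in power is therefore
\[
(2\pi)^{-m/2}\det\Omega(\rho)^{-1/2}\;E\int_0^\infty R^{m-1}\Delta(\gamma/R,R,\rho)\,dR,
\]
the expectation being over $\gamma$. With $\theta=\|\gamma\|^2/(A+\|\gamma\|^2)$ we have $R^{m-1}\eta(\gamma/R)=\eta(\gamma)\omega_\theta(R)$. By (\ref{point}) the inner integral is at least
\[
\varepsilon\rho\,\eta(\gamma)\bigl\{\mathcal S(\theta,\rho)+\mathcal T_\chi(\theta,\rho)-C(\varepsilon+\nu+A^{-1/2})\bigr\}.
\]
The function $\mathcal S+\mathcal T_\chi$ has a positive minimum. If $\varepsilon$, $\nu$ and $1/A$ are small enough, the last display is positive for all $\gamma$ and $\rho$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{local}, Part 2:}
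For later use we allow any $P$ and any $\bar\rho\in\mathcal R$ such that $D(\bar\rho)$ is a linear combination of $I_m$ and $B$, and $\bar J=PJ(\bar\rho)$ has rank at least $3$. Then $q_{\bar\rho}$ has a constant value $\bar q>0$ on $\partial$.

The set $\partial$ spans $\R^m$. Otherwise the cone over $\partial$ would be an open subset of a hyperplane, the form $B-\kappa I_m$ would vanish on that hyperplane, and its rank would be at most $2$. Hence there is an even continuous $f\ge0$ with compact support in $\partial$ such that $\Xi=\int f(p)pp'dp$ is nonsingular. Put
\[
\psi(p)=f(p)(\bar J^+)'\,\Xi^{-1}p .
\]
Then $V(R,\bar\rho)=e^{-R^2\bar q/2}\bar J\bar J^+$, a multiple of an orthogonal projection, and so
\begin{equation}\label{stein}
\mathcal S(\theta,\bar\rho)=(\rank\bar J-2)F_\theta(\bar q)>0\qquad\text{for all }\theta\in[0,1].
\end{equation}
Now take $P=I_k$ and $\chi=0$. By continuity $\mathcal S>0$ on $[0,1]\times\mathcal R$ if $\mathcal R$ is a small enough compact neighborhood of $\bar\rho$ in $[0,a)$. Lemma \ref{perturb} applies. $\blacksquare$

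\medskip
The next lemma supplies the function $\chi$, which raises power at alternatives away from $\bar\rho$.

\begin{lemma}\label{triple}
Suppose Assumptions \ref{A1} and \ref{A2} hold, and let $\mathcal R=[0,a]$. For every $\rho_0\in[0,a]\setminus Z_B$ there are $p_-,p,p_+\in\partial$ such that
\[
p_-'D(\rho)p_-+p_+'D(\rho)p_+=2p'D(\rho)p\ \text{ for all }\rho,\qquad p_+'D(\rho_0)p_+\ne p'D(\rho_0)p .
\]
\end{lemma}

\noindent\textbf{Proof:}
Let $\mathcal A$ be the span of $I_m$, $B$ and all $D(\rho)$. Let $l\le\ell+1$ be the dimension of the space of restrictions to $N$ of elements of $\mathcal A$. If $l\ge2$ and some restriction has rank between $1$ and $l$, replace $N$ by the kernel of that restriction. This lowers $\dim N$ by at most $l$, and lowers $l$ by at least one. Repeat as long as possible.

In total $\dim N$ falls by at most $2+\dots+(\ell+1)=\ell(\ell+3)/2$. By Assumption \ref{A2}, no $D(\rho)$ agrees with a multiple of $I_m$ on the final $N$. In particular $l\ge2$ at the end, and so every nonzero restriction has rank at least $l+1$.

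Choose $M_1,\dots,M_l\in\mathcal A$ whose restrictions form a basis. Let $w(v)$ be the projection of $v\in\R^m$ on $N^\perp$. Each $Y\in\mathcal A$ has a unique representation $Y=\sum_ic_i(Y)M_i+G_Y$ with $G_YN=0$. By symmetry of $G_Y$,
\begin{equation}\label{decomp}
v'Yv=\sum_ic_i(Y)\,v'M_iv+w(v)'G_Yw(v).
\end{equation}
Consider the map $\Phi(v)=(v'M_1v,\dots,v'M_lv,w(v))$ into $\R^l\times N^\perp$. It fails to be a submersion at $v$ exactly if $\sum c_iM_iv\perp N$ for some $c\ne0$. For fixed $c$ this defines a subspace of codimension at least $l+1$, and $c$ ranges over a projective space of dimension $l-1$. The exceptional set is thus a semialgebraic cone of dimension at most $m-2$. The cone over $\partial$ has dimension $m-1$. Hence $\Phi$ is a submersion at some $p\in\partial$, and every value close to $\Phi(p)$ is attained close to $p$.

Suppose first that the restriction of $D(\rho_0)$ is not a combination of those of $I_m$ and $B$. Choose $\xi\in\R^l$ orthogonal to $c(I_m)$ and $c(B)$, but not to $c(D(\rho_0))$. For small $\tau>0$ choose $p_\pm$ near $p$ with $\Phi(p_\pm)=\Phi(p)\pm\tau(\xi,0)$. By (\ref{decomp}),
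\[
p_\pm'Yp_\pm=p'Yp\pm\tau\,\xi'c(Y)\qquad\text{for all }Y\in\mathcal A .
\]

Suppose next that the restriction of $D(\rho_0)$ is such a combination. It is not a multiple of the restriction of $I_m$, so the restrictions of $I_m$ and $B$ are independent, and we may take $M_1=I_m$ and $M_2=B$. Then $G_{I_m}=G_B=0$, while $G_{D(\rho_0)}\ne0$ because $\rho_0\notin Z_B$. Moving $p$ slightly, with the first $l$ coordinates of $\Phi$ fixed, we can arrange that $w(p)'G_{D(\rho_0)}w(p)\ne0$. Choose $p_\pm$ near $p$ with the same first $l$ coordinates and with $w(p_\pm)=(1\pm\tau)^{1/2}w(p)$. Then
\[
p_\pm'Yp_\pm=p'Yp\pm\tau\,w(p)'G_Yw(p)\qquad\text{for all }Y\in\mathcal A .
\]

In both cases the increment vanishes for $Y=I_m$ and $Y=B$, so that $p_\pm\in\partial$ for small $\tau$. It does not vanish for $Y=D(\rho_0)$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{global}:}
Let $\mathcal R=[0,a]$. In case (i) take $P=0$ and $\psi=0$. In case (ii), Assumption \ref{A2} implies $\rank(B-\kappa I_m)\ge3$, and we take $\psi$ as in (\ref{stein}).

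For the moment let $\chi$ be a finitely supported signed measure on $\partial$ of total mass zero. For $\rho\in Z_B$ the form $p'D(\rho)p$ is constant on $\partial$. Hence $\mathcal T_\chi(\theta,\rho)=0$, and $\mathcal S+\mathcal T_\chi>0$ at such $\rho$ whatever $\chi$ is.

If $0\in Z_B$, put $\chi_0=0$. Otherwise take the points of Lemma \ref{triple} for $\rho_0=0$ and put $\chi_0=c(\delta_{p_+}-\delta_p)$, where $\delta_p$ denotes point mass. Then
\[
\mathcal T_{\chi_0}(\theta,0)=c\,|F_\theta'(1)|\,\bigl(p_+'D(0)p_+-p'D(0)p\bigr).
\]
We choose $c\in\R$ such that $\mathcal S+\mathcal T_{\chi_0}>0$ at $\rho=0$ for all $\theta$. In either case $\mathcal S+\mathcal T_{\chi_0}>0$ on $[0,1]\times\mathcal O$, for some relatively open $\mathcal O\supseteq\{0\}\cup Z_B$.

For each triple from Lemma \ref{triple} consider the measure $\delta_{p_-}+\delta_{p_+}-2\delta_p$. By strict convexity of $F_\theta$, the associated $\mathcal T$ is nonnegative everywhere, and is positive whenever $\rho>0$ and $p_+'D(\rho)p_+\ne p'D(\rho)p$. By compactness, a finite sum $\chi_2$ of such measures has $\mathcal T_{\chi_2}>0$ on $[0,1]\times([0,a]\setminus\mathcal O)$. For large $K$, the measure $\chi=\chi_0+K\chi_2$ therefore satisfies $\mathcal S+\mathcal T_\chi>0$ on all of $[0,1]\times[0,a]$.

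Replace each point mass $\delta_p$ by an even continuous probability density concentrated near $\pm p$. The integrand of $\mathcal T_\chi$ is even in $p$ and jointly continuous, so positivity is preserved. Lemma \ref{perturb} now yields the improvement, which is invariant if $P=0$.

Finally, let $e\notin\spn(X)$. By Assumption \ref{A1}, $\|\Sigma(\rho)\|\to\infty$ and $\Sigma(\rho)/\|\Sigma(\rho)\|\to ee'$. So $y/\|\Sigma(\rho)\|^{1/2}$ converges in distribution to $e$ times an $N(0,\sigma^2)$ variable. Since $\varphi^*=1$ on an open cone containing $\pm e$, the portmanteau theorem shows that its power tends to one. $\blacksquare$

\medskip
For Theorem \ref{gain} we use the following inequality. If $g$ is a standard normal vector conditioned on a convex set with nonempty interior, and $f$ is bounded and locally Lipschitz in that interior, then
\begin{equation}\label{poincare}
E|f(g)-Ef(g)|\le2E\|\nabla f(g)\| .
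\end{equation}
Without conditioning this is the Gaussian $L^1$-Poincar\'e inequality (Pisier (1986)). The conditioned law is a $1$-Lipschitz image of the unconditioned one (Caffarelli (2000)), which gives (\ref{poincare}).

\begin{lemma}\label{tradeoff}
Let $v$ be uniform on the unit sphere of $\R^m$, $m\ge3$, and let $T$ be a nonzero quadratic form with trace zero. For $\lambda\in\R^m$ put
\[
h(\lambda)=\max\{E[\phi(v)(T(v)+\lambda'v)]:\ 0\le\phi\le1,\ E\phi=\alpha\},\qquad h_0=h(0).
\]
There is a $c>0$, depending only on $\alpha$, such that for each $w$ with $\sqrt m\|w\|<c$ there is an indicator function $\phi_w(v)$, jointly measurable in $(w,v)$, with
\[
E\phi_w=\alpha,\qquad E[\phi_wv]=w,\qquad E[\phi_wT]\ge h_0\Bigl(1-\frac{m\|w\|^2}{4c}\Bigr).
\]
\end{lemma}

\noindent\textbf{Proof:}
Put $\alpha_0=\min(\alpha,1-\alpha)$. The test $\alpha+\alpha_0(\mathbf 1\{T>0\}-\Pr(T>0))$ shows that $E|T|\le2h_0/\alpha_0$. Let $\mathcal I$ be the compact interval of all $t$ with $|\Pr(T>t)-\alpha|\le\alpha_0/2$. For a unit vector $\xi$ consider the convex cone
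\[
\mathcal C=\{g:\ \xi'g\ge\alpha_0\|g\|/(8\sqrt m)\}.
\]
The density of $\xi'v$ is at most $\sqrt m/2$. Hence $\Pr(v\notin\mathcal C\cup-\mathcal C)\le\alpha_0/8$ and $\Pr(v\in\mathcal C)\ge1/3$. We claim that, with $c_1>0$ depending only on $\alpha$,
\begin{equation}\label{slab}
\Pr(v\in\mathcal C,\ |T-t|\le\tau)\ge c_1\min(1,\tau/h_0)\qquad\text{for }t\in\mathcal I,\ \tau>0 .
\end{equation}

Let $\pi_0=\Pr(|T-t|\le\tau\mid v\in\mathcal C)$. We may assume $\pi_0\le\alpha_0/8$. Let $f$ be $T-t$ truncated at $\pm\tau$, extended from the sphere to be homogeneous of degree zero. Since $T$ is even, $f$ takes each of the values $\pm\tau$ with conditional probability at least $\alpha_0/4$ given $\mathcal C$. Its conditional mean absolute deviation is thus at least $\alpha_0\tau/2$.

On the sphere $\|\nabla f\|^2=\nabla f\cdot\nabla T$ almost everywhere, and the spherical Laplacian of $T$ is $-2mT$. For an unconditioned standard normal $g$, integration by parts and $E\|g\|^{-2}=1/(m-2)$ give
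\[
E\|\nabla f(g)\|^2=\frac{2m}{m-2}E[f(v)T(v)]\le6\tau E|T| .
\]
Now (\ref{poincare}) and the Cauchy-Schwarz inequality yield $\alpha_0\tau/2\le12(\pi_0\tau h_0/\alpha_0)^{1/2}$. This proves (\ref{slab}).

The maximum defining $h(\lambda)$ is attained, uniquely up to null sets, by a test $\mathbf 1\{T+\lambda'v>t_\lambda\}$. Symmetrizing over $\pm v$ gives
\begin{align*}
h(\lambda)&=\alpha t_\lambda+E(T+\lambda'v-t_\lambda)_+\\
&=\bigl\{\alpha t_\lambda+E(T-t_\lambda)_+\bigr\}+\tfrac12E\bigl(|\lambda'v|-|T-t_\lambda|\bigr)_+ .
\end{align*}
As a function of $t_\lambda$, the expression in braces is convex, has minimum $h_0$, and has derivative at least $\alpha_0/2$ in modulus outside $\mathcal I$.

For $\lambda\ne0$ put $\zeta=\|\lambda\|/\sqrt m$, $\xi=\lambda/\|\lambda\|$ and $\tau=\alpha_0\zeta/24$, so that $\lambda'v\ge3\tau$ for $v\in\mathcal C$. If $t_\lambda$ has distance more than $\tau$ from $\mathcal I$, the braces are at least $h_0+\alpha_0\tau/2$. Otherwise, (\ref{slab}) at the nearest point of $\mathcal I$ bounds the last expectation below by $c_1\tau\min(1,\tau/h_0)$. In both cases
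\begin{equation}\label{support}
h(\lambda)\ge h_0+c\min(\zeta,\zeta^2/h_0),
\end{equation}
with $c>0$ depending only on $\alpha$.

For $\sqrt m\|w\|<c$ the convex function $h(\lambda)-\lambda'w$ is therefore coercive. Let $\lambda(w)$ be its minimizer of least norm, which is a Borel function of $w$, and let $\phi_w$ be the corresponding test. Because maximizing tests are unique, $h$ is differentiable, with gradient $E[\phi_wv]$ at $\lambda(w)$. Hence $E[\phi_wv]=w$. By (\ref{support}),
\begin{align*}
E[\phi_wT]=h(\lambda(w))-\lambda(w)'w
&\ge h_0+\inf_{\zeta\ge0}\bigl\{c\min(\zeta,\zeta^2/h_0)-\zeta\sqrt m\|w\|\bigr\}\\
&\ge h_0-h_0m\|w\|^2/(4c).\qquad\blacksquare
\end{align*}

\noindent\textbf{Proof of Theorem \ref{gain}:}
Note that $m\ge d(0)\ge3$. Apply Lemma \ref{tradeoff} to $T(v)=v'D(0)v-\|v\|^2\tr D(0)/m$. By (\ref{slope}), $S=mh_0/2$. Let $P$ be the orthogonal projection on the span of $j$ leading left singular vectors of $J(0)$, and let $x=Pb/R$. Put
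\[
\varepsilon=\frac{2c(j-2)s_j^2}{(m+2)S},\qquad A=\frac{2\varepsilon\sqrt m}{cs_j},\qquad\eta(x)=\frac1{\|x\|(A+\|x\|)},\qquad Y(x)=\varepsilon\eta(x)x .
\]
Then $w(x)=J(0)^+Y(x)$ satisfies $J(0)w(x)=Y(x)$ and $\|w(x)\|\le\|Y(x)\|/s_j\le c/(2\sqrt m)$. The test $\phi_{w(x)}(v)$ is similar of size $\alpha$. It is unchanged by positive rescaling of $y$, so we may take $\sigma=1$.

On the range of $P$ the field $Y$ is bounded and weakly differentiable, with $\operatorname{div}Y\ge\varepsilon(j-2)\eta$ and $\|Y\|^2\le\varepsilon^2\eta$. Gaussian integration by parts in $b$ gives $E[R(b-\beta)'Y(x)]=E\operatorname{div}Y(x)$. By (\ref{slope}) and Lemma \ref{tradeoff}, the slope exceeds $S$ by at least
\[
\varepsilon E\Bigl[\eta(x)\Bigl(j-2-\frac{\varepsilon SR^2}{4cs_j^2}\Bigr)\Bigr]=\varepsilon(j-2)E\Bigl[\eta(x)\Bigl(1-\frac{R^2}{2(m+2)}\Bigr)\Bigr].
\]
For fixed $b$, $\eta(x)/R^2$ is decreasing in $R$. Chebyshev's association inequality, under the law of $R$ weighted by $R^2$, gives $E[R^2\eta(x)]\le(m+2)E\eta(x)$. The excess is thus at least $\varepsilon(j-2)E\eta(x)/2$.

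By Jensen's inequality $E\eta(x)\ge1/(A\sqrt\varpi+\varpi)$, where
\[
\varpi=E\|x\|^2\le\frac{j+\|\beta\|^2}{m-2}\le\frac{3j^2s_j^2}{m\Lambda^2}.
\]
Inserting $A$ and $\varepsilon$ shows that
\[
\frac{A\sqrt\varpi}{\varepsilon(j-2)}\le\frac{C}{\Lambda},\qquad\frac{\varpi}{\varepsilon(j-2)}\le\frac{CS}{\Lambda^2},
\]
with $C$ depending only on $\alpha$. The theorem follows. $\blacksquare$

\medskip\noindent\textbf{Proof of Proposition \ref{indist}:}
1. Let $\Omega(\bar\rho)=c^2I_m$ with $c>0$, and fix $\sigma$. Under both $(\beta,c\sigma,0)$ and $(\beta,\sigma,\bar\rho)$, the vector $r$ is $N(0,c^2\sigma^2I_m)$ and independent of $b$. Choose nonsingular centered normal priors for $\beta$ that give $b$ the same marginal law in both cases. The average power at $(\sigma,\bar\rho)$ is then at most $\alpha$. The power is continuous in $\beta$ and at least $\alpha$, so it equals $\alpha$.

2. Under the null hypothesis $v$ is uniform and independent of $g$. So the test is similar, and its critical value lies in $(-1,1)$. Under $\bar\rho$ we have $g=g_0+\bar\rho\,\Pi r$, where $\Pi=J(\bar\rho)^+J(\bar\rho)$ and $g_0=J(\bar\rho)^+\hat\beta_{\bar\rho}$. The vector $g_0$ has full support in $\spn(\Pi)$ and is independent of $r$, which is spherical. Hence $v'g_0/\|g_0\|$ has the null law of the statistic.

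The function $t\mapsto\|g_0+t\Pi r\|$ is convex. Comparing its derivatives at $0$ and $\bar\rho$ gives $v'g/\|g\|\ge v'g_0/\|g_0\|$. Near a point with $0\ne r\in\spn(\Pi)$ and $g_0=-\bar\rho r/2$, the two sides are close to $1$ and $-1$. Such neighborhoods have positive probability, so the power exceeds $\alpha$. $\blacksquare$

\section{Proofs for Sections \ref{spatial} and \ref{ts}}\label{appB}

We begin with three observations that hold in both models.

(a) The matrix $\Sigma^{-1}(\rho)$ is a polynomial whose kernel at $a$ is $\spn(e)$. The functions $D$ and $J$ are rational, so they converge as $\rho\to a$ if they are bounded. Since $0\le\Omega^{-1}\le C_X\Sigma^{-1}C_X'$, Assumption \ref{A1} holds.

(b) Let $N_0$ be a subspace of $\R^n$ orthogonal to the columns of $X$ and of all $M(\rho)X$, and put $N=C_XN_0$. By (\ref{schur}), $D(\rho)C_Xh=C_XM(\rho)h$ for $h\in N_0$. Also $M(\rho)h$ lies in $\spn(X)^\perp$, on which $C_X$ is injective. Assumption \ref{A2} can therefore be checked with $I_n$, $M(\rho)$ and $N_0$ in place of $I_m$, $D(\rho)$ and $N$. That assumption also implies the rank condition of Theorem \ref{local}.

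(c) In both models $n>2k$ and $\rank(M(\rho)-cI_n)>k+1$ for all $\rho\in[0,a]$ and $c\in\R$. We claim that, for almost every $X\in\R^{n\times k}$, the matrix $(X:M(\rho)X)$ has rank $2k$ for all $\rho\in[0,a]$. If this fails for an $X$ of rank $k$, then $X\xi_1+M(\rho)X\xi_2=0$ with $\xi_2\neq0$.
\begin{itemize}
\item For linearly independent $\xi_1,\xi_2$ this confines $X$ to a subspace of codimension $n$. Up to scaling, $(\xi_1,\xi_2,\rho)$ has $2k$ parameters.
\item For $\xi_1=-c\xi_2$ the codimension is $\rank(M(\rho)-cI_n)$. Up to scaling, $(\xi_2,c,\rho)$ has $k+1$ parameters.
\end{itemize}
The exceptional set is thus semialgebraic of positive codimension. So for almost every $X$ we have $e\notin\spn(X)$ and, by (\ref{schur}), $\rank J(\rho)=k$ on $[0,a]$.

\medskip\noindent\textbf{Proof of Corollary \ref{corS}:}
Here $M(\rho)=W+W'-\rho W'W$. Let $N_0$ be the orthogonal complement of $\spn(X:(W+W')X:W'WX)$, which has codimension at most $3k$. By (\ref{W}), every nontrivial combination of $I_n$, $W+W'$ and $W'W$ has rank at least $10$ on $N_0$. This gives Assumption \ref{A2} with $\ell=3$. It also shows that $I_m$, $D(\rho_1)$ and $D(\rho_2)$ are linearly independent for $\rho_1\ne\rho_2$. Hence $Z_B$ has at most one element, for every $B$.

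The admissibility statements follow from Theorem \ref{local}. If $e\notin\spn(X)$, the remaining statements follow from Theorem \ref{global} with $P=I_k$, together with (c).

Let $e\in\spn(X)$, and let $P$ be the projection on the orthogonal complement of $X'e$. Because $\lambda_{\max}$ is simple, $(I_n-\rho W)^{-1}=(1-\rho\lambda_{\max})^{-1}ef'+O(1)$ for some vector $f$. The columns of $XP$ and of $C_X'$ are orthogonal to $e$, so $PX'\Sigma(\rho)C_X'$ is bounded, and hence $PJ$ converges. We have $\rank PJ(\bar\rho)\ge d(\bar\rho)-1$. If $W'e=\lambda_{\max}e$, then $e$ is an eigenvector of $\Sigma(\rho)$, so $e'\Sigma(\rho)C_X'=0$ and $PJ=J$. Theorem \ref{global} completes the proof. $\blacksquare$

\medskip\noindent\textbf{Proof of Corollary \ref{corT}:}
Here $M(\rho)=\Theta-\rho I_n+\rho\Gamma$. Let $N_0$ be the orthogonal complement of $\spn(X:\Theta X:\Gamma)$, so that $\dim N_0\ge n-2k-2\ge7$. On $N_0$ we have $M(\rho)=\Theta-\rho I_n$. The eigenvalues of $\Theta$ are simple, so $\Theta-cI_n$ has rank at least $6$ on $N_0$. Assumption \ref{A2} thus holds with $\ell=2$.

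If $e\in\spn(X)$, then $\Sigma(\rho)C_X'$ is bounded, because $\Sigma(\rho)-nee'/(1-\rho^2)$ is. Hence $J$ converges for every design, and we may take $P=I_k$.

Now suppose that $\spn(\Theta X)\not\subseteq\spn(X:\Gamma)$. This is implied by $d(\rho)\ge3$ for some $\rho$, since $\Gamma$ has rank $2$. Choose $h\perp\spn(X:\Gamma)$ with $\xi=X'\Theta h\ne0$. Put $G(\rho)=D(\rho)-C_X(\Theta-\rho I_n)C_X'$, so that $G(\rho)N=0$ and $G(0)=0$. By (\ref{schur}), for $0<\rho<1$,
\begin{equation}\label{mono}
(C_Xh)'G(\rho)\,C_Xh=\xi'\bigl(H(\rho)/\rho\bigr)^{-1}\xi .
\end{equation}
The derivative of $H(\rho)/\rho$ is $(1-\rho^{-2})I_k-X'\Gamma X$, which is negative definite. So the left side of (\ref{mono}) is strictly increasing on $[0,1]$, starting from $0$.

If $\rho_1,\rho_2\in Z_B$, then $D(\rho_1)=c_0I_m+c_1D(\rho_2)$ for some $c_0,c_1$. Restricting to $N$ gives $c_1=1$ and $c_0=\rho_2-\rho_1$. Hence $G(\rho_1)=G(\rho_2)$, and so $\rho_1=\rho_2$. Parts 1 and 3 now follow from Theorems \ref{local} and \ref{global}, together with (c).

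For the Durbin-Watson test, restricting to $N$ shows in the same way that $\rho\in Z_B$ implies $G(\rho)=C_X\Gamma C_X'$. This is impossible for $\rho>0$ by (\ref{mono}), since $\Gamma h=0$. It is impossible for $\rho=0$, since $C_X\Gamma\ne0$. So $Z_B$ is empty, and case (i) of Theorem \ref{global} applies.

Finally, the conditions $\rank(X:\Gamma:\Theta X)>k+2$ and $\rank(X:\Gamma)>k$ hold when $X$ consists of columns $2,\dots,k+1$ of $I_n$. They therefore hold for almost every $X$, and they imply the hypotheses of Part 2. $\blacksquare$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. \emph{Annals of Mathematical Statistics} 22, 22--42.
\item Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. \emph{Annals of Mathematical Statistics} 37, 1087--1136.
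\item Brown, L. D. and Fox, M. (1974a). Admissibility of procedures in two-dimensional location parameter problems. \emph{Annals of Statistics} 2, 248--266.
\item Brown, L. D. and Fox, M. (1974b). Admissibility in statistical problems involving a location or scale parameter. \emph{Annals of Statistics} 2, 807--814.
\item Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Communications in Mathematical Physics} 214, 547--563.
\item Durbin, J. and Watson, G. S. (1971). Testing for serial correlation in least squares regression. III. \emph{Biometrika} 58, 1--19.
\item Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 1497--1541.
\item Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. \emph{Annals of Mathematical Statistics} 36, 747--770.
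\item King, M. L. (1985). A point optimal test for autoregressive disturbances. \emph{Journal of Econometrics} 27, 21--37.
\item King, M. L. and Hillier, G. H. (1985). Locally best invariant tests of the error covariance matrix of the linear regression model. \emph{Journal of the Royal Statistical Society B} 47, 98--102.
\item Kr\"amer, W. (1985). The power of the Durbin-Watson test for regressions without an intercept. \emph{Journal of Econometrics} 28, 363--370.
\item Kr\"amer, W. (2005). Finite sample power of Cliff-Ord-type tests for spatial disturbance correlation in linear regression. \emph{Journal of Statistical Planning and Inference} 128, 489--496.
\item Lehmann, E. L. and Stein, C. (1953). The admissibility of certain invariant statistical tests involving a translation parameter. \emph{Annals of Mathematical Statistics} 24, 473--479.
\item Martellosio, F. (2010). Power properties of invariant tests for spatial autocorrelation in linear regression. \emph{Econometric Theory} 26, 152--186.
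\item Martellosio, F. (2012). Testing for spatial autocorrelation: the regressors that make the power disappear. \emph{Econometric Reviews} 31, 215--240.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206, Springer, 167--241.
\item Portnoy, S. and Stein, C. (1971). Inadmissibility of the best invariant test in three or more dimensions. \emph{Annals of Mathematical Statistics} 42, 799--801.
\item Preinerstorfer, D. (2023). How to avoid the zero-power trap in testing for correlation. \emph{Econometric Theory} 39. arXiv:1812.10752.
\item Preinerstorfer, D. and P\"otscher, B. M. (2017). On the power of invariant tests for hypotheses on a covariance matrix. \emph{Econometric Theory} 33, 1--68. arXiv:1404.1310.
\item Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability} 1, 197--206.
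\end{list}

\end{document}
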